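\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\title{CLT for linear spectral statistics of normalized sample covariance matrices with general populations and rough test functions}
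\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A=(X^T\Sigma X-(\tr\Sigma)I_n)/\sqrt{n\tr\Sigma^2}$, where $X$ is a $p\times n$ matrix of i.i.d.\ standardized real variables with a finite fourth moment and $n\|\Sigma\|^2/\tr\Sigma^2\to0$. For an absolutely continuous test function whose derivative is in $L^q$, $q>1$, near the spectral edges, we prove that the explicitly centered linear spectral statistic converges in distribution if and only if the limiting variance is finite. The limit is Gaussian. All Lipschitz functions and all $H^1$ functions are covered. When the variance is infinite we prove a central limit theorem with a growing normalization, which also applies to eigenvalue counts. For continuous test functions in general, finite variance is shown to be insufficient.
\end{abstract}

\section{Introduction}

In genomics, imaging and other fields, the number $p$ of recorded variables often far exceeds the number $n$ of observations. Suppose the observations are the columns of $\Sigma^{1/2}X$, where $X=(X_{jk})_{p\times n}$ has i.i.d.\ standardized entries and $\Sigma=(\sigma_{ij})$ is nonnegative definite. Up to a factor, the nonzero eigenvalues of the sample covariance matrix are those of $X^T\Sigma X$. We study them through
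\begin{equation}\label{A}
A=X^TBX-(\tr B)I_n,\qquad B=\Sigma/\sqrt{n\tr\Sigma^2}.
\end{equation}
The empirical spectral distribution of $A$ tends to the semicircle law on $[-2,2]$ when $p/n\to\infty$; see Bai and Yin \cite{BY} for $\Sigma=I_p$ and Wang and Paul \cite{WP} for bounded $\Sigma$. Our subject is the central limit theorem (CLT) for the linear spectral statistics $\tr f(A)$.

For $\Sigma=I_p$, Chen and Pan \cite{CP} proved the CLT for analytic $f$ under a fourth moment condition. Bao \cite{Bao} treated $f\in H^s$, $s>3/2$, under a fifth moment condition, centering by the expectation. Qiu, Li and Yao \cite{QLY} allowed bounded $\Sigma$, with analytic $f$, more than six moments and $n^2/p=O(1)$. Ding and Wang \cite{DW} obtained global and mesoscopic CLTs for $f\in C^2$ and $p\asymp n^c$, $c>1$, assuming all moments and a diagonal $\Sigma$ bounded above and below.

The question of how rough $f$ may be goes back to Johansson \cite{Joh}, who conjectured that finiteness of the limiting variance is the only condition needed. Kopel \cite{Kop} confirmed this for the GUE. For sample covariance matrices with $p\asymp n$, Shcherbina \cite{Shc} reached $H^s$, $s>3/2$, with slightly more than four moments, and Najim and Yao \cite{NY} reached $C^3$ with four moments and general $\Sigma$. For Wigner matrices with light tails, Sosoe and Wong \cite{SW} reached $s>1$. Landon and Sosoe \cite{LS} reached $s>1/2$ in the bulk when the entries have smooth densities, and Zhang \cite{Zh} did so for Gaussian $\beta$-ensembles.

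To state our results, let $b_1,\dots,b_p$ be the eigenvalues of $B$. For $z\in\mathbb C^+$ the equation
\begin{equation}\label{MP}
z=-\frac1m-g(m),\qquad g(u)=\sum_{j=1}^p\frac{nb_j^2u}{1+nb_ju},
\end{equation}
has a unique solution $m=m(z)\in\mathbb C^+$. It is the Stieltjes transform of a probability measure $\mu_n$, a Marchenko--Pastur law shifted by $-\tr B$ \cite{SB}. Put
\[
G_n(f)=\tr f(A)-n\int f\dd\mu_n,\qquad
\Psi_k(f)=\frac1\pi\int_0^\pi f(2\cos\vartheta)\cos k\vartheta\dd\vartheta,
\]
\[
V_n(f)=2\sum_{k=1}^nk\Psi_k(f)^2,\qquad V(f)=\lim_{n\to\infty}V_n(f)\in[0,\infty].
\]
Let $\mathscr M$ be the class of real Borel functions $f$ with two properties. On a neighborhood of $[-2,2]$, $f$ is left-continuous and of bounded variation. On a neighborhood of $\{-2,2\}$, $f$ is absolutely continuous with $f'\in L^q$ for some $q>1$. Let $\mathscr M_{ac}$ consist of those $f\in\mathscr M$ that are absolutely continuous on a neighborhood of $[-2,2]$.

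\begin{theorem}\label{main}
Suppose that, as $n\to\infty$,
\begin{enumerate}
\item[(a)] the $X_{jk}$ are i.i.d.\ real variables with a fixed law, $\E X_{11}=0$, $\E X_{11}^2=1$ and $\nu_4=\E X_{11}^4<\infty$;
\item[(b)] $n\|\Sigma\|^2/\tr\Sigma^2\to0$;
\item[(c)] $\sum_j\sigma_{jj}^2/\tr\Sigma^2\to\tau$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(i)] If $f_1,\dots,f_r\in\mathscr M_{ac}$ and all $V(f_i)<\infty$, then $(G_n(f_i))_{i\le r}$ converges weakly to a Gaussian vector $(Y(f_i))_{i\le r}$ with
\begin{align}
\E Y(f)&=\tfrac14\bigl(f(2)+f(-2)\bigr)-\tfrac12\Psi_0(f)+(\nu_4-3)\tau\Psi_2(f),\label{mean}\\
\operatorname{cov}(Y(f_1),Y(f_2))&=(\nu_4-3)\tau\Psi_1(f_1)\Psi_1(f_2)+2\sum_{k\ge1}k\Psi_k(f_1)\Psi_k(f_2).\label{cov}
\end{align}
\item[(ii)] If $f\in\mathscr M$ and $V(f)=\infty$, then $G_n(f)/\sqrt{V_n(f)}$ converges weakly to $N(0,1)$.
\item[(iii)] If $f\in\mathscr M$ and $V(f)<\infty$, then $G_n(f)$ is tight.
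\end{enumerate}
\end{theorem}

\begin{cor}
Under (a)--(c), for $f\in\mathscr M_{ac}$ the statistic $G_n(f)$ converges in distribution if and only if $V(f)<\infty$.
\end{cor}

\begin{rem}
Condition (c) always holds along a subsequence. For $\Sigma=I_p$, condition (b) says $p/n\to\infty$ and $\tau=1$. The case of analytic $f$ is then the theorem of \cite{CP}, with the centering written differently. Condition (b) also holds whenever $p/n\to\infty$, $\|\Sigma\|=O(1)$ and $\liminf p^{-1}\tr\Sigma^2>0$. This includes the range $n\ll p\ll n^2$ left open in \cite{QLY}. No diagonality or invertibility of $\Sigma$ is needed.
\end{rem}

\begin{rem}
By Lemma \ref{var} below, part (i) applies whenever $f'\in L^q$ near $[-2,2]$ for some $q>1$. Thus it covers Lipschitz functions, $H^1$ functions and $|x-x_0|^c$ for every $c>0$. It also covers some functions that lie in no $H^s$ with $s>1/2$, such as $1/\log(10/|x|)$. Part (ii) is an analogue of the theorem of Diaconis and Evans \cite{DE} for Haar unitary matrices. A statement of this kind for Wigner matrices was conjectured in \cite{LS}.
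\end{rem}

Johansson's criterion therefore holds within $\mathscr M_{ac}$. It does not hold for all continuous functions.

\begin{theorem}\label{counter}
Assume (a)--(c), and let $X_{11}$ take finitely many values. There is a continuous $f\in H^{1/2}(\mathbb R)$ supported in $[-1,1]$, so that $V(f)<\infty$, such that $\tr f(A)-c_n$ is not tight for any constants $c_n$.
\end{theorem}

\begin{rem}
We do not treat functions of unbounded variation in $H^s$, $1/2<s<1$. If $V(f)<\infty$ and $\mathrm df$ has a singular continuous part, we obtain only tightness. We do not claim that the $L^q$ condition at $\pm2$ is optimal.
\end{rem}

The proof adds the columns of $X$ one at a time, representing those not yet added by their mean effect. This is a discrete version of the method of characteristics \cite{HL,vSW}. It is combined with a martingale expansion of the log-determinant in the spirit of \cite{NV,BPZ}. The increments are bounded by a Ward identity, so four moments give exponential concentration down to the scale of the eigenvalue spacing. As a result the counting function equals a martingale up to an error that is bounded in mean at each bulk energy, with no logarithmic loss.

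Section \ref{app} gives an application and proves Theorem \ref{counter}. Section \ref{strategy} reduces Theorem \ref{main} to three propositions, and Section \ref{prelim} collects preliminary results. Sections \ref{local} and \ref{mart} contain the local law and the martingale approximation. The three propositions are proved in Sections \ref{proofs} and \ref{calc}.

\section{An application and a counterexample}\label{app}

\subsection{Eigenvalue counts}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$, and put
\[
\cC(E)=\#\{j:\lambda_j>E\}-n\mu_n((E,\infty)).
\]
For $f=1_{(E,\infty)}$ with $E=2\cos\vartheta\in(-2,2)$ we have $k\Psi_k(f)=\pi^{-1}\sin k\vartheta$. Hence $V_n(f)=\pi^{-2}\log n+O(1)$, and Theorem \ref{main}(ii) gives
\[
\pi\,\cC(E)/\sqrt{\log n}\xrightarrow{d}N(0,1).
\]
This provides an asymptotic test of a hypothesis $\Sigma=\Sigma_0$ that needs no estimate of $\nu_4$. For Gaussian and light-tailed Wigner matrices, limit theorems of this kind are proved in \cite{Gus,BM}.

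\subsection{Proof of Theorem \ref{counter}}
Let $\mathscr X$ be the Banach space of continuous $H^{1/2}$ functions supported in $[-1,1]$, with norm $\|f\|=\|f\|_\infty+\|f\|_{H^{1/2}}$. For such $f$, the function $f(2\cos\vartheta)$ is in $H^{1/2}$ of the circle, so $V(f)<\infty$. Let $A'$ be an independent copy of $A$ and put $D_n(f)=\tr f(A)-\tr f(A')$.

If the theorem were false, $D_n(f)$ would be tight for every $f\in\mathscr X$. The closed sets $\{f:\sup_n\P(|D_n(f)|>j)\le1/8\}$, $j\ge1$, would then cover $\mathscr X$. By Baire's theorem one of them contains a ball. Hence, for some $C$,
\begin{equation}\label{baire}
\P(|D_n(f)|>C\|f\|)\le1/4\qquad\text{for all $n$ and all }f\in\mathscr X.
\end{equation}
For each $n$ only finitely many numbers can be eigenvalues of $A$. The bump $\min\{1,L^{-1}\log^+(h/|x|)\}$ equals $1$ at the origin and vanishes outside $[-h,h]$, and its $H^{1/2}$ norm tends to $0$ as $L\to\infty$. Adding translates of such bumps, we find $f_n\in\mathscr X$ with $\|f_n\|\le2$ that agrees with $\chi=1_{(0,1/2]}$ at every possible eigenvalue. Then $D_n(f_n)=D_n(\chi)$. Since $V(\chi)=\infty$, Theorem \ref{main}(ii) gives $|D_n(\chi)|\to\infty$ in probability. This contradicts \eqref{baire}.\qed

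\section{Localization and strategy for the proof of Theorem \ref{main}}\label{strategy}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and trace norms of a matrix. For a signed measure, $\|\varphi\|$ is its total variation. The notation $u\ls v$ means $u\le Cv$ with $C$ independent of $n$, of the column indices and of the spectral parameters; $n$ is always large. By (b),
\[
\tr B^2=1/n,\qquad \varepsilon:=n\|B\|\to0.
\]
Let $x_k$ be the $k$th column of $X$, let $X_k=(x_1,\dots,x_k)$, and let $\cF_k=\sigma(X_k)$ and $\E_k=\E(\cdot|\cF_k)$. Inverses of $p\times p$ matrices are taken on the range of $B$, after compression to that range, and are extended by zero. For a column $x$ and complex symmetric $W,W'$,
\begin{equation}\label{quad}
\E(x^TWx-\tr W)(x^TW'x-\tr W')=2\tr WW'+(\nu_4-3)\sum_jW_{jj}W'_{jj}.
\end{equation}
In particular $\E|x^TWx-\tr W|^2\ls\|W\|_F^2$ for every $W$.

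\subsection{Localization}
Instead of truncating the entries, we use the decreasing events
\[
\cG_k=\{n\|BX_k\|^2\le\Lambda\}\in\cF_k .
\]
The next lemma is proved by the barrier method of Srivastava and Vershynin \cite{SV}.

\begin{lem}\label{barrier}
If $\Lambda$ is large enough in terms of $\nu_4$, then $\P(\cG_n^c)\le8/\Lambda$.
\end{lem}

\begin{proof}
Put $P_k=(nB^2)^{-1}-(n-k)I-X_kX_k^T/\Lambda$. Since $\tr nB^2=1$ and $\|nB^2\|=\varepsilon^2/n$, we have $P_0>0$ and $\tr P_0^{-1}\le2$. Let $U_k=\min\{\tr P_k^{-1},\Lambda/4\}$ if $P_k>0$, and $U_k=\Lambda/4$ otherwise.

Suppose $U_{k-1}<\Lambda/4$ and set $S=(P_{k-1}+I)^{-1}$. Then $\tr S\le U_{k-1}-\tr S^2$. If $x_k^TSx_k\le\Lambda/2$, then $P_k>0$, and the Sherman--Morrison formula gives $\tr P_k^{-1}\le\tr S+2x_k^TS^2x_k/\Lambda$. By Chebyshev's inequality,
\[
\E_{k-1}U_k\le\tr S+\frac2\Lambda\tr S^2+\frac\Lambda4\cdot\frac{C\tr S^2}{\Lambda^2}\le U_{k-1}.
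\]
So $U_k$, stopped on reaching $\Lambda/4$, is a nonnegative supermartingale. It reaches $\Lambda/4$ with probability at most $8/\Lambda$. Otherwise $P_n>0$, which implies $\cG_n$.
\end{proof}

From now on $\Lambda\ge2$ is fixed and large, and constants may depend on it.

\subsection{Strategy of the proof}
Let $\cD=\{E+\ii\eta:|E|\le3,\ 0<\eta\le1\}$, and let $J$ be a compact interval in $(-2,2)$. In the following propositions (a)--(c) are assumed, and $f$ is left-continuous and of bounded variation on $\mathbb R$.

\begin{proposition}\label{p1}
The following bounds hold for large $n$, uniformly in $f$.
\begin{enumerate}
\item[(i)] If $q>1$ and $f$ is absolutely continuous, then $\E[|G_n(f)|;\cG_n]\ls\|f'\|_{L^1}+\|f'\|_{L^q}$.
\item[(ii)] If $\mathrm df$ is supported in $J$, then $\E[|G_n(f)|;\cG_n]\ls\|\mathrm df\|+V_n(f)^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p2}
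Theorem \ref{main}(ii) holds when $\mathrm df$ is supported in $J$.
\end{proposition}

\begin{proposition}\label{p3}
Theorem \ref{main}(i) holds for the functions $x\mapsto\arg(z-x)$ with fixed $z\in\cD$.
\end{proposition}

We also need some formulas for the variance.

\begin{lem}\label{var}
If $f$ is absolutely continuous and $q>1$, then $V(f)\ls\|f'\|_{L^q}^2$. If $\varphi=\mathrm df$ is supported in $J$, then
\begin{align}
\pi^2V_n(f)&=-\frac12\iint\log\bigl((x-x')^2+n^{-2}\bigr)\dd\varphi(x)\dd\varphi(x')+O(\|\varphi\|^2),\label{Vn}\\
\pi^2V(f)&=\int_1^\infty\Bigl|\int e^{\ii tx}\dd\varphi(x)\Bigr|^2\frac{\mathrm dt}t+O(\|\varphi\|^2).\label{Vinf}
\end{align}
\end{lem}

\begin{proof}
Write $x=2\cos\vartheta$. Integration by parts gives $k\Psi_k(f)=\pi^{-1}\int_{-2}^2\sin k\vartheta\dd\varphi(x)$. Hence, for $0<r<1$,
\[
2\sum_{k\ge1}r^kk\Psi_k(f)^2=\frac1{\pi^2}\iint\log\Bigl|\frac{1-re^{\ii(\vartheta+\vartheta')}}{1-re^{\ii(\vartheta-\vartheta')}}\Bigr|\dd\varphi(x)\dd\varphi(x').
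\]
For $r\ge1/2$ the kernel is $O(1+|\log|x-x'||)$, which proves the first claim. For $r=e^{-1/n}$ the left side is $V_n(f)+O(\|\varphi\|^2)$, because $|k\Psi_k|\le\|\varphi\|$. On $J\times J$ the kernel then differs from that of \eqref{Vn} by $O(1)$, which proves \eqref{Vn}. Finally, \eqref{Vinf} follows by monotone convergence from
\[
\frac12\log\frac{x^2+1}{x^2+n^{-2}}=\int_0^\infty(e^{-t/n}-e^{-t})\cos(tx)\frac{\mathrm dt}t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use an approximation argument as in \cite{Shc}. By the Cram\'er--Wold device it suffices to treat one function. The mean \eqref{mean} is $O(\|\mathrm df\|)$, and the variance in \eqref{cov} is $O(\|\mathrm df\|^2+V(f))$. By Lemmas \ref{barrier} and \ref{var}, conclusion (i) therefore passes to limits under approximations for which the bounds in Proposition \ref{p1} tend to zero.

First let $f'$ be smooth and supported in $(-3,3)$. The derivative of $\pi^{-1}\arg(z-x)$ is a Poisson kernel. Riemann sums for the Poisson integral of $f'$ approximate $f'$ in $L^1\cap L^q$. So (i) holds for $f$, by Propositions \ref{p3} and \ref{p1}(i).

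Apply this to such an $f\ge0$ that vanishes on $[-2-h,2+h]$ and equals $1$ for $|x|\ge2+2h$. The limit is $0$, and $\int f\dd\mu_n=0$ for large $n$ by Lemma \ref{det} below. Thus $\P(\|A\|>2+2h)\to0$ for every $h>0$.

Given $f\in\mathscr M$, we may therefore take $f$ constant on either side of a small neighborhood of $[-2,2]$. Write $f=f_b+f_e$, where $\mathrm df_b$ is supported in some $J$, and $f_e$ is absolutely continuous with $f_e'\in L^q$ supported in $(-3,3)$. Then $G_n(f_e)$ is tight, $V(f_e)<\infty$, and $V_n(f)^{1/2}=V_n(f_b)^{1/2}+O(1)$. Parts (ii) and (iii) now follow from Propositions \ref{p2} and \ref{p1}(ii).

For (i), let $f_b^h$ and $f_e^h$ be mollifications at scale $h$. As $h\to0$, $(f_e^h)'\to f_e'$ in $L^1\cap L^q$ and $(f_b^h)'\to f_b'$ in $L^1$. Moreover $V(f_b-f_b^h)\to0$, by \eqref{Vinf} on a slightly larger interval and dominated convergence. So (i) passes from $f_b^h+f_e^h$ to $f$.
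\end{proof}

\section{Preliminary results}\label{prelim}

\subsection{Probabilistic tools}
We use three known results.
\begin{itemize}
\item For a column $x$, $\E|\sum_{i\ne j}W_{ij}x_ix_j|^4\ls\|W\|_F^4$; see \cite[Lemma 5]{PZ}.
\item Suppose a martingale in a Hilbert space starts at $0$, has increments bounded by $s$, and has predictable quadratic variation at most $s^2$. Then its maximal norm exceeds $ts$ with probability at most $Ce^{-ct}$ (Pinelis \cite{Pin}).
\item Suppose a real martingale array satisfies the conditional Lindeberg condition, and its predictable quadratic variation tends in probability to a constant $\sigma^2$. Then it converges weakly to $N(0,\sigma^2)$ \cite[Chapter 3]{HH}.
\end{itemize}
In applying the last result it is enough to check the hypotheses, and the approximation by the martingale, on $\cG_n$ for each fixed $\Lambda$. Indeed they then hold for some $\Lambda_n\to\infty$, for which $\P(\cG_n)\to1$.

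\begin{lem}\label{ball}
For a column $x$ and a real matrix $P\ge0$, $\P(x^TPx\le c\tr P)\le2\exp(-c\tr P/\|P\|)$.
\end{lem}

\begin{proof}
Choose $L$ so that $X_{11}$ is nondegenerate given $|X_{11}|\le L$. Condition on the coordinates of $x$ exceeding $L$ in modulus, and obtain $x'$ by resampling the others from their conditional law. By Jensen's inequality,
\[
\P(x^TPx\le t)^2\le\P\bigl((x-x')^TP(x-x')\le4t\bigr).
\]
The coordinates of $x-x'$ are i.i.d., bounded, centered and nondegenerate. The Hanson--Wright inequality \cite{RV} bounds the probability that this form deviates from its mean by $s$ by $2\exp(-c\min\{s^2/\|P\|_F^2,s/\|P\|\})$. Take $s$ to be half the mean and use $\|P\|_F^2\le\|P\|\tr P$.
\end{proof}

\subsection{The measure $\mu_n$}
Let $H=\sum_jnb_j^2\delta_{nb_j}$. This is a probability measure on $[0,\varepsilon]$, and $g(u)=\int u(1+tu)^{-1}\dd H(t)$. Put $m(\bar z)=\overline{m(z)}$. With $m=m(z)$ and $m'=m(z')$, define
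\[
\gamma=\int\frac{\mathrm dH(t)}{(1+tm)(1+tm')},\qquad a=a(z,z')=mm'\gamma,\qquad\theta_k(z,z')=\frac{\gamma}{n-ka}.
\]
Equation \eqref{MP} gives
\begin{equation}\label{diff}
g(m)-g(m')=(m-m')\gamma,\qquad(z-z')mm'=(m-m')(1-a).
\end{equation}
For $z=E+\ii\eta\in\cD$ and $0\le k\le n$, set
\[
\rho=\Im m,\quad y_k=n\eta+(n-k)\rho,\quad\ell_k=y_k/\rho,\quad R_k=\rho y_k,\quad\delta_k=\frac1{y_k\sqrt{\ell_k}}.
\]
The same letters with primes refer to whichever of $z',\bar z'$ lies in $\cD$.

\begin{lem}\label{det}
We have $|m|\le2$ on $\mathbb C^+$ and $|m|\asymp1$ on $\cD$. Also $\gamma=1+O(\varepsilon)$, and $m(z)$ tends to the Stieltjes transform $m_0(z)$ of the semicircle law. The support of $\mu_n$ is an interval $[E_-,E_+]$ with $E_\pm\to\pm2$. Put $\kappa(z)=\min\{1,|z-E_-|,|z-E_+|\}$. For $z\in\cD$,
\begin{equation}\label{rho}
\rho\asymp\sqrt{\kappa(E)+\eta}\ \text{ if }E\in[E_-,E_+],\qquad\rho\asymp\frac\eta{\sqrt{\kappa(E)+\eta}}\ \text{ otherwise},
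\end{equation}
and $|1-a(z,z)|\gs\kappa(z)$. For $z\in\cD$ and $z'\in\cD\cup\overline{\cD}$, we have $|a|<1$ and
\begin{equation}\label{den}
|n-ka|\gs\ell_k+\ell_k'+n|1-a|.
\end{equation}
\end{lem}

\begin{proof}
Taking $z'=\bar z$ in \eqref{diff} gives $1-a(z,\bar z)=\eta|m|^2/\rho>0$. Since $a(z,\bar z)\ge|m|^2/(1+\varepsilon|m|)^2$, we get $|m|\le(1-\varepsilon)^{-1}$. On $|u|\le3$ we have $g(u)=u+O(\varepsilon)$. The first assertions follow from these two facts and \eqref{MP}.

Let $Z(u)=-1/u-g(u)$. Then
\[
\Im Z(u)=\Im u\,\Bigl(|u|^{-2}-\int|1+tu|^{-2}\dd H(t)\Bigr).
\]
In $|u|\le2$ the bracket vanishes on a curve $\Gamma$ that is $C^1$-close to the unit circle and symmetric about $\mathbb R$. It is positive inside $\Gamma$ and negative outside. By uniqueness in \eqref{MP}, $m$ is the inverse of $Z$ on the upper half of the interior of $\Gamma$.

By Rouch\'e's theorem $u^2Z'(u)=1-u^2g'(u)$ has exactly two zeros in $|u|\le2$. They are simple, and they are the real points $u_\pm$ of $\Gamma$, because the bracket equals $Z'$ on $\mathbb R$. So $Z$ maps the upper arc of $\Gamma$ monotonically onto an interval $[E_-,E_+]$, with speed comparable to $\Im u$. Hence $\mu_n$ has a density comparable to $\sqrt{(E-E_-)(E_+-E)}$ on this interval and no mass elsewhere. Its Poisson integral gives \eqref{rho}. Moreover $|1-a(z,z)|=|m^2Z'(m)|\gs\min_\pm|m-u_\pm|\gs\kappa(z)$.

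Finally $|a(z,z')|^2\le a(z,\bar z)a(z',\bar z')$, so $1-|a|\gs\eta/\rho+\eta'/\rho'$. Combine this with $|n-ka|\ge\max\{n-k,\ n|1-a|-(n-k)\}$ to get \eqref{den}.
\end{proof}

In particular $\eta\ls\rho\le2$ and $\ell_k\ls n$ on $\cD$. Also $\Im m(E+\ii\eta')\gs\rho$ for $\eta\le\eta'\le1$.

\subsection{The interpolation}
Put $\zeta=z+\tr B$ and define the complex symmetric matrices
\[
N_k=\bigl(B^{-1}+(n-k)m-X_kX_k^T/\zeta\bigr)^{-1},\qquad
T_k=\bigl(B^{-1}+(n-k)m-X_{k-1}X_{k-1}^T/\zeta\bigr)^{-1}.
\]
The matrix $N_0$ is deterministic, and
\[
\tr N_0=\tr B-g(m)=\zeta+1/m,\qquad\tr N_0^2=\theta_0(z,z),\qquad-\Im\tr N_0=\gamma(z,\bar z)\rho .
\]
Let
\[
v_k=m(x_k^TT_kx_k-\tr N_0),\qquad\xi_k=m(x_k^TT_kx_k-\tr T_k),
\]
so that $w_k:=\zeta-x_k^TT_kx_k=-(1+v_k)/m$. The resolvent identity and the Sherman--Morrison formula give
\begin{equation}\label{step}
T_k-N_{k-1}=mT_kN_{k-1},\qquad N_k-T_k=-\frac{mT_kx_kx_k^TT_k}{1+v_k}.
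\end{equation}

\begin{lem}\label{ward}
Let $z\in\cD$ and $0\le k\le n$. Let $\tilde X$ consist of some columns of $X$, with $n\|B\tilde X\|^2\le\Lambda$, and put $S=(B^{-1}+(n-k)m-\tilde X\tilde X^T/\zeta)^{-1}$. Then $\Im S\le0$ and, for every real vector $x$,
\[
\|S\|\ls\frac1{y_k},\qquad\|S\|_F^2\ls\frac{\eta-\Im\tr S}{y_k},\qquad|Sx|^2\ls\frac{1+n|Bx|^2}{y_k}\,\Im(\zeta-x^TSx).
\]
\end{lem}

\begin{proof}
For any vector $u$, the Ward identity reads
\[
F(u):=-u^*(\Im S)u=(n-k)\rho|Su|^2+\eta|\tilde X^TSu|^2/|\zeta|^2 .
\]
Also $S=\tilde B+\tilde B\tilde X\tilde X^TS/\zeta$, where $\tilde B=(I+(n-k)mB)^{-1}B$. Hence
\begin{equation}\label{w1}
|Su|\le2|Bu|+2\sqrt{\Lambda F(u)/(n\eta)}.
\end{equation}
Use the Ward identity if $(n-k)\rho\ge n\eta$, and \eqref{w1} otherwise. In both cases $|Su|^2\ls(F(u)+n\eta|Bu|^2)/y_k$. For a unit vector, $F(u)\le|Su|$ and $n\eta|Bu|^2\le1/n\ls1/y_k$, which gives the first bound. Summing over a basis gives the second. The third follows from $\Im(\zeta-x^TSx)=\eta+F(x)$.
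\end{proof}

\section{A local law along the interpolation}\label{local}

Fix $\beta\in(0,1)$ and put $\alpha=\beta/16$. Call $z\in\cD$ \emph{admissible} if
\[
R_n=n\eta\rho\ge K\kappa(z)^{-\beta}.
\]
Here $K=K(\Lambda,\beta)$ is a large constant; the constants in this section do not depend on it. For admissible $z$, each of $y_k,\ell_k,R_k$ is large and changes by a bounded factor from $k-1$ to $k$. We often drop the index $k$, and we use the relations
\[
y^2=R\ell,\qquad\ell^{-1}\ls y^{-1}\ls\ell^{-1/2},\qquad\delta=R^{1/2}y^{-2},\qquad\sum_k\delta_k\ls R_n^{-1/2}.
\]
Write $\theta_k=\theta_k(z,z)$, $\Delta_k=\tr N_k-\tr N_0$ and $\tilde\Delta_k=\tr N_k^2-\theta_k$. We regard $\diag Y$ as a vector with the Euclidean norm. Let $k_*=k_*(z)$ be the first $k$ at which one of the bounds
\begin{equation}\label{good}
|\Delta_k|\le R_k^{1/4}/y_k,\qquad|\diag(N_k-N_0)|\le R_k^{1/4}/y_k,\qquad|\tilde\Delta_k|\le R_k^{1/4}/y_k^2
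\end{equation}
fails, with $k_*=\infty$ if none does. Put
\[
\cA_k=\cA_k(z)=\cG_{k-1}\cap\{k_*\ge k\}\in\cF_{k-1}.
\]

\begin{proposition}\label{law}
For admissible $z$ and $1\le k\le n$, $\P(k_*\le k,\ \cG_k)\le C\exp(-cR_k^\alpha)$.
\end{proposition}

\subsection{One step}
Work on $\cA_k$. Write $T=T_k$, $N=N_{k-1}$, $x=x_k$ and $v=v_k$, and let $\|\cdot\|_{L^2}$ be the norm conditional on $\cF_{k-1}$. Lemma \ref{ward}, \eqref{step} and \eqref{good} give
\begin{equation}\label{bounds}
\begin{gathered}
\|T\|+\|N\|\ls1/y,\qquad\|T\|_F^2+\|N\|_F^2+\|T-N\|_*\ls1/\ell,\\
|\tr T-\tr N_0|+|\diag(T-N_0)|\ls R^{1/4}/y,\qquad\tr T^2=\theta_k+O(R^{1/4}/y^2).
\end{gathered}
\end{equation}
Consequently $\|v\|_{L^2}\ls\ell^{-1/2}$ and $\sum_j|T_{jj}|^2\ls1/n+\delta$.

The variable $n|Bx|^2$ has mean $1$ and variance $O(1/n)$. So the indicator $I_k$ of $\{n|Bx|^2\le\Lambda\}$ vanishes with probability $O(1/n)$. Put $Z=|Tx|^2/|1+v|$. By Lemma \ref{ward}, $Z\ls(1+n|Bx|^2)/y$. Since $\E_{k-1}1_{|v|>1/2}\ls1/\ell$, it follows that
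\begin{equation}\label{Z}
I_kZ\ls1/y,\qquad\|Z1_{|v|>1/2}\|_{L^2}\ls\delta,\qquad\|Z\|_{L^2}\ls1/\ell .
\end{equation}

\begin{lem}\label{one}
Let $\cL$ be either $\diag$ or $Y\mapsto\tr WY$, where $W$ is $\cF_{k-1}$-measurable and $\|W\|\le1$. Put $Q=\cL(Txx^TT)$ and $U=Q/(1+v)-\cL(T^2)$. On $\cA_k$,
\[
\cL(N_k-N)=-mU+O\Bigl(\frac1{y\ell}\Bigr),\qquad|I_kU|\ls\frac1y,\qquad\|U\|_{L^2}\ls\delta,
\]
\[
\E_{k-1}I_kU=-m\cL(T^2)\Delta_{k-1}+O\Bigl(\frac1{y\ell}\Bigr).
\]
\end{lem}

\begin{proof}
In both cases $|\cL(Y)|\le\|Y\|_*$. The first claim follows from \eqref{step} and $TN-T^2=-mT^2N$. Put $\bar Q=\E_{k-1}Q=\cL(T^2)$. Then $|\bar Q|\ls1/\ell$ and $|Q|\le|Tx|^2$, so \eqref{Z} gives the second claim.

Next, $\|Q-\bar Q\|_{L^2}\ls\|T\|\|T\|_F\ls\delta$. For traces this is \eqref{quad}. For $\diag$ it follows from $\sum_j\E_{k-1}|(Tx)_j|^4\ls\sum_j|Te_j|^4$. Now use the identity
\[
(1+v)U=Q-\bar Q-v\bar Q
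\]
on $\{|v|\le1/2\}$, and \eqref{Z} on the complement. This gives $\|U\|_{L^2}\ls\delta$.

The same identity gives $\E_{k-1}U=-\bar Q\,\E_{k-1}v-\E_{k-1}vU$. Here $\E_{k-1}v=m\Delta_{k-1}+O(1/\ell)$ and $|\E_{k-1}vU|\ls\delta\ell^{-1/2}=1/(y\ell)$. Inserting $I_k$ changes the mean by $O(\delta n^{-1/2})=O(1/(y\ell))$.
\end{proof}

\subsection{Proof of Proposition \ref{law}}
We claim that, on $\cA_k\cap\{I_k=1\}$,
\begin{align}
\diag N_k&=\diag N_{k-1}+d_k^{(0)}+O\bigl(1/(y\ell)\bigr),\label{r0}\\
\Delta_k&=(\theta_k/\theta_{k-1})\Delta_{k-1}+d_k^{(1)}+O\bigl(1/(y\ell)\bigr),\label{r1}\\
\tilde\Delta_k&=(\theta_k/\theta_{k-1})^2\tilde\Delta_{k-1}+d_k^{(2)}+O\bigl((|\Delta_{k-1}|+1/y)/(y\ell)\bigr).\label{r2}
\end{align}
Here $d_k^{(0)},d_k^{(1)},d_k^{(2)}$ are martingale differences that vanish off $\cA_k$. They are bounded by $C/y$, $C/y$ and $C/y^2$, and their conditional variances are $O(1/\ell)$ times the squares of these bounds.

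For \eqref{r0} and \eqref{r1}, apply Lemma \ref{one} and take the centered version of $-mI_kU$ as the martingale difference. In \eqref{r0} use $|\diag T^2|\,|\Delta_{k-1}|\ls\delta R^{1/4}/y\ls1/(y\ell)$. In \eqref{r1} use \eqref{bounds} and $\theta_k/\theta_{k-1}=1+m^2\theta_k$.

For \eqref{r2}, put $D=N_k-N$, so that $\tr N_k^2-\tr N^2=2\tr ND+\tr D^2$. By \eqref{step},
\[
\tr D^2=m^2(\tr T^2+U)^2+O\bigl(y^{-2}(Z+1/\ell)\bigr),
\]
where $U$ corresponds to $\cL=\tr$. Apply Lemma \ref{one} with $W=I$ and with $W=N/\|N\|$, together with \eqref{Z}. The variable
\[
\Xi=I_k\bigl(\tr N_k^2-\tr N^2-m^2(\tr T^2)^2\bigr)
\]
then satisfies $|\Xi|\ls y^{-2}$, $\|\Xi\|_{L^2}\ls\delta/y$ and $|\E_{k-1}\Xi|\ls(|\Delta_{k-1}|+1/y)/(y\ell)$. Moreover
\[
(\tr T^2)^2=\theta_{k-1}^2+2\theta_{k-1}\tilde\Delta_{k-1}+O\bigl(1/(y^2\ell)\bigr),\qquad\theta_k-\theta_{k-1}=m^2\theta_{k-1}^2+O(\ell^{-3}),
\]
and $(\theta_k/\theta_{k-1})^2=1+2m^2\theta_{k-1}+O(\ell^{-2})$. This proves \eqref{r2} with $d_k^{(2)}=1_{\cA_k}(\Xi-\E_{k-1}\Xi)$.

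Divide the indices into blocks $\{i:2^s\le\ell_i<2^{s+1}\}$. Each block has $O(\ell_i)$ elements, and $y_i$, $R_i$ and $|\theta_i|$ vary by bounded factors within it. Apply Pinelis' inequality with $t\asymp R_i^\alpha$ in each block that meets $\{1,\dots,k\}$. Outside an event of probability $C\exp(-cR_k^\alpha)$, the partial sums of $d_i^{(0)}$, $d_i^{(1)}/\theta_i$ and $d_i^{(2)}/\theta_i^2$ within each such block are at most constant multiples of
\[
R_i^\alpha/y_i,\qquad R_i^\alpha/(|\theta_i|y_i),\qquad R_i^\alpha/(|\theta_i|y_i)^2,
\]
respectively. Assume that these bounds and $\cG_k$ hold, and suppose that $k_*\le k$. Then \eqref{r0}--\eqref{r2} hold at every index $j\le k_*$.

Write $\kappa=\kappa(z)$. By Lemma \ref{det}, $|\theta_j/\theta_i|\ls1+\ell_i/(\ell_j+n\kappa)$ for $i\le j$. Summing over one index $i\le j$ from each block, we get, for $r=1,2$,
\begin{equation}\label{blocks}
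\sum_{\text{blocks}}\Bigl|\frac{\theta_j}{\theta_i}\Bigr|^r\frac{R_i^\alpha}{y_i^r}
\ls\frac{R_j^\alpha}{y_j^r}\Bigl(1+\Bigl(\frac n{\ell_j}\Bigr)^\alpha\frac{\ell_j}{\ell_j+n\kappa}\Bigr)\ls\kappa^{-\alpha}\frac{R_j^\alpha}{y_j^r}.
\end{equation}
Summing \eqref{r0} gives $|\diag(N_j-N_0)|\ls R_j^\alpha/y_j$. Dividing \eqref{r1} by $\theta_k$, summing and using \eqref{blocks} gives $|\Delta_j|\ls\kappa^{-\alpha}R_j^\alpha/y_j$. Insert this in \eqref{r2}, divide by $\theta_k^2$ and sum again, to get $|\tilde\Delta_j|\ls\kappa^{-2\alpha}R_j^\alpha/y_j^2$.

By admissibility, $\kappa^{-2\alpha}R_j^\alpha\le K^{-1/8}R_j^{1/4}$. For large $K$, \eqref{good} therefore holds at $j=k_*$, which is a contradiction.\qed

\section{Martingale approximation}\label{mart}

From now on $K$ is fixed and constants may depend on it. Call an admissible point \emph{inner} if $\rho^2R_n^{1/\beta}\ge1$. Then $\ell_k\le R_k^{1+1/\beta}$, so Proposition \ref{law} gives
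\begin{equation}\label{fail}
\P(k_*\le k,\ \cG_k)+\P(\cG_{k-1}\setminus\cA_k)\ls\ell_k^{-10}\qquad\text{for inner }z.
\end{equation}

\subsection{The log-determinant}
Define
\[
\Phi(z)=G_n\bigl(\arg(z-\cdot)\bigr),\qquad M(z)=\sum_{k=1}^n1_{\cA_k}\Im\xi_k .
\]
Let $z$ be admissible and assume $\cG_n$. Taking determinants in \eqref{step} gives
\[
\prod_j(z-\lambda_j)=\det(I+nmB)\prod_{k=1}^n\frac{w_k}{\det(I+mT_k)}.
\]
By \eqref{w1}, $\|mT_k\|\ls\|B\|+1/(n\eta)$, so $\|mT_k\|\le1/2$ on the whole vertical ray from $z$ to infinity. We may therefore take principal logarithms of all factors, as is seen by letting $\eta\to\infty$. Furthermore
\[
n\int\log(z-x)\dd\mu_n(x)=\tr\log(I+nmB)-nm\tr N_0+n\log(-1/m),
\]
since both sides have derivative $-nm$ and equal $n\log z+o(1)$ as $\eta\to\infty$. Subtracting, we obtain
\begin{equation}\label{Phi}
\Phi(z)=\sum_{k=1}^ns_k,\qquad s_k=\Im\bigl[\log(1+v_k)-\tr\log(I+mT_k)+m\tr N_0\bigr].
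\end{equation}
Put $\Phi^\circ(z)=\sum_k1_{\cA_k}s_k$. It equals $\Phi(z)$ on $\cG_n\cap\{k_*\ge n\}$. Let $\psi(t)=\min\{t^2,t^3\}$ and $e_k=\E_{k-1}\psi(|\xi_k|)+\delta_k$.

\begin{lem}\label{logdet}
Let $z$ be admissible. On $\cA_k$ we have $e_k\ls1/n+\delta_k$ and
\begin{equation}\label{sk}
s_k=\Im\xi_k-\frac12\Im\Bigl[m^2\theta_k+(\nu_4-3)m^2\sum_j(T_k)_{jj}^2\Bigr]+h_k+O(e_k),
\end{equation}
where $\E_{k-1}h_k=0$ and $\E_{k-1}h_k^2\ls e_k$. Moreover $\E|\Phi^\circ(z)-M(z)|^2\ls1$. If $z$ is inner, then $\E[|\Phi(z)-M(z)|;\cG_n]\ls1$.
\end{lem}

\begin{proof}
Split $\xi_k=\xi^d+\xi^o$ into its diagonal and off-diagonal parts. By \eqref{bounds},
\begin{equation}\label{split}
\E_{k-1}|\xi^d|^2\ls1/n+\delta,\qquad\E_{k-1}|\xi^o|^4\ls\ell^{-2}.
\end{equation}
The bound on $e_k$ follows, since $\psi(|\xi_k|)\ls|\xi^d|^2+|\xi^o|^3$ and $\ell^{-3/2}\ls\delta$.

Expanding $\tr\log(I+mT)$ to second order gives
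\[
s_k=\Im\xi_k+h+\tfrac12\Im(m^2\theta_k)+O(\delta),\qquad h=\Im[\log(1+v)-v].
\]
Because $|\Im\log(1+v)|\le\pi$, we have $|h+\frac12\Im v^2|+h^2\ls\psi(|v|)$ for every $v$. Also $v-\xi_k$ is $\cF_{k-1}$-measurable and $|v-\xi_k|^2\ls\delta$. Formula \eqref{quad} now yields \eqref{sk} with $h_k=h-\E_{k-1}h$.

For any two admissible points or their conjugates, \eqref{den} gives
\begin{equation}\label{sum}
\sum_{i=1}^kmm'\theta_i(z,z')=\sum_{i=1}^k\frac a{n-ia}=-\log(1-ka/n)+O(1/\ell_n).
\end{equation}
The imaginary part of this is bounded, since $|a|<1$. The events $\cA_k$ decrease, so summing \eqref{sk} gives $\E|\Phi^\circ-M|^2\ls1$.

Finally, suppose that $\cG_n$ holds and $k_*=i<k$. Let $S$ be the matrix of Lemma \ref{ward} with index $k$ and $\tilde X=X_{i-1}$. Both $S$ and $T_k$ have bounded norm, and $T_k-S$ has rank at most $\ell_i$. Also $S-N_{i-1}=(k-i+1)mSN_{i-1}$, whence $\|S\|_F\ls\ell_i\|N_{i-1}\|_F$ and $\|S-N_{i-1}\|_*\ls\ell_i^2$. Thus $\|T_k-N_{i-1}\|_*\ls\ell_i^2$ and $|s_k|\ls\ell_i^4$. It follows that $|\Phi-\Phi^\circ|\ls\ell_i^5$, and \eqref{fail} gives the last claim.
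\end{proof}

\subsection{Small denominators}
For $l\le k$, let $S=S_{k,l}(z)$ be $T_k$ with the column $x_l$ removed; thus $S_{k,k}=T_k$. Put $v=m(x_l^TSx_l-\tr N_0)$ and $w=\zeta-x_l^TSx_l=-(1+v)/m$. On $\cA_k$ the difference $T_k-S$ has rank at most one, so $\|T_k-S\|_*\ls1/y$ by Lemma \ref{ward}. Hence $\cA_k$ is contained in an event, independent of $x_l$, on which
\begin{equation}\label{S}
\|S\|\ls1/y,\qquad\|S\|_F^2\ls1/\ell,\qquad|\tr S-\tr N_0|\ls R^{1/4}/y .
\end{equation}
The constants in \eqref{S} do not depend on $K$. Here $y,\ell,R$ carry the index $k$.

\begin{lem}\label{small}
For inner $z$, $\ \E\bigl[|1+v|^{-1};\ |v|>1/2,\ \cG_{k-1}\bigr]\ls R^{1/4}/y$.
\end{lem}

\begin{proof}
Let $z_s=E+\ii2^s\eta$ for $0\le s\le s_0$, where $s_0$ is the largest integer with $2^{s_0}\eta\le1$. These points are admissible. By \eqref{rho}, $\rho(z_s)\gs\rho$ and $R_k(z_s)\gs2^s$.

On the event \eqref{S} for $z_s$, the matrix $P=-\Im S(z_s)\ge0$ satisfies $\tr P\gs\rho(z_s)$ and $\tr P/\|P\|\gs R_k(z_s)$. Lemma \ref{ball} and Proposition \ref{law} give
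\[
\P\bigl(\Im w(z_s)\le c\rho,\ \cG_{k-1}\bigr)\ls\exp(-c2^{\alpha s}).
\]
As a function of $z$, $\Im w$ is positive and harmonic on $\mathbb C^+$. So $\Im w(z)\ge2^{-s}\Im w(z_s)$ by Harnack's inequality. Also $\Im w(z)\ge\eta\ge2^{-s_0-1}$. Therefore $\E[(\rho/|w|)^r;\cG_{k-1}]\le C_r$ for every $r$.

By \eqref{S} and \eqref{fail}, $\P(|v|>1/2,\ \cG_{k-1})\ls1/\ell$. H\"older's inequality bounds the expectation in the lemma by $C\rho^{-1}\ell^{-1+1/r}=C\ell^{1/r}/y$. Take $r=4(1+1/\beta)$.
\end{proof}

\subsection{The two-point function}
Write $T=T_k(z)$ and $T'=T_k(z')$, where $T_k(\bar z)=\overline{T_k(z)}$ and $\cA_k(\bar z)=\cA_k(z)$. Put $\cA=\cA_k(z)\cap\cA_k(z')$.

\begin{lem}\label{two}
If $z$ and $\bar z'$ are inner, then
\[
\E\bigl[|\tr TT'-\theta_k(z,z')|;\cA\bigr]\ls\delta_k+\delta_k'.
\]
If $z\ne z'$ are both inner, the same bound holds with the extra term $(R^{1/4}/y+R'^{1/4}/y')/(n|z-z'|)$.
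\end{lem}

\begin{proof}
We have
\[
T^{-1}-T'^{-1}=(n-k)(m-m')+(z-z')X_{k-1}X_{k-1}^T/(\zeta\zeta').
\]
For $l<k$, in the notation of the previous subsection, $Tx_l/\zeta=-mSx_l/(1+v)$. Put
\[
\Upsilon_l=\frac{x_l^TSS'x_l}{(1+v)(1+v')}-\tr TT'.
\]
The resolvent identity and \eqref{diff} give
\begin{align*}
(m-m')(n-ka)\bigl(\tr TT'-\theta_k(z,z')\bigr)={}&(\tr T'-\tr N_0')-(\tr T-\tr N_0)\\
&-(m-m')(1-a)\Bigl(\sum_{l<k}\Upsilon_l-\tr TT'\Bigr).
\end{align*}
By \eqref{diff} and \eqref{den}, $|(m-m')(n-ka)|\gs n|z-z'|$. If $z'$ lies in the lower half-plane, this quantity is also $\gs(\rho+\rho')(\ell+\ell')\ge y+y'$. Together with \eqref{bounds}, this disposes of the first two terms on the right. Also $|1-a|/|n-ka|\ls1/n$ and $|\tr TT'|/n\ls\delta+\delta'$. It remains to prove
\begin{equation}\label{Ups}
\E[|\Upsilon_l|;\cA]\ls\delta+\delta'.
\end{equation}

On $\cA$ we have $|\tr TT'-\tr SS'|\ls1/(yy')\ls\delta+\delta'$, so we may replace $\tr TT'$ by $\tr SS'$. We integrate over $x_l$ on the events \eqref{S}. The event $\mathcal B=\{\max(|v|,|v'|)>1/2\}$ has conditional probability $O(1/\ell+1/\ell')$. The contribution of $\mathcal B^c$ is at most a constant times
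\[
\|SS'\|_F+|\tr SS'|\bigl(\ell^{-1/2}+\ell'^{-1/2}\bigr)\ls\min\Bigl\{\frac1{y\sqrt{\ell'}},\frac1{y'\sqrt\ell}\Bigr\}+\ell^{-3/2}+\ell'^{-3/2}\ls\delta+\delta'.
\]
On $\mathcal B$, the term $\tr SS'$ contributes $O(\ell^{-2}+\ell'^{-2})$. The other term is at most $W+W'$, where $W=|Sx_l|^2/|1+v|^2$. If $|v|\le1/2$, then $W\le4|Sx_l|^2$. By \eqref{quad}, the integral of $|Sx_l|^2$ over $\mathcal B$ is $O(\ell^{-1}(\ell^{-1}+\ell'^{-1})+\delta)$. If $|v|>1/2$, we use that $n|Bx_l|^2\le\Lambda$ on $\cG_{k-1}$. Lemma \ref{ward} then gives $W\ls1/(y|1+v|)$, and by Lemma \ref{small} this contributes $O(R^{1/4}/y^2)=O(\delta)$. The same bounds hold for $W'$, and \eqref{Ups} follows.
\end{proof}

\section{Proofs of Propositions \ref{p1} and \ref{p2}}\label{proofs}

\subsection{The counting function}
Let $J_n$ be the set of $E\in[E_-,E_+]$ with $K\kappa(E)^{-\beta}\le n\Im m(E+\ii)$. The function $\eta\mapsto\eta\Im m(E+\ii\eta)$ increases strictly from $0$. So for $E\in J_n$ there is a unique $z_E=E+\ii\eta\in\cD$ with $R_n=K\kappa(E)^{-\beta}$. This point is inner, by \eqref{rho}. Put $M_E=M(z_E)$ for $E\in J_n$, and $M_E=0$ otherwise.

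\begin{lem}\label{count}
For all real $E$, $\ \E\bigl[|\pi\cC(E)-M_E|;\cG_n\bigr]\ls\kappa(E)^{-\beta}$.
\end{lem}

\begin{proof}
Let $E\in J_n$ and $z=z_E$. With $u=(x-E)/\eta$,
\[
\pi1_{x>E}-\arg(z-x)=\frac u{1+u^2}+O\Bigl(\frac1{1+u^2}\Bigr).
\]
Writing $G=(A-z)^{-1}$, we deduce that $|\pi\cC(E)-\Phi(z)|\ls\eta|\tr G-nm|+R_n$. By the Schur complement formula, $G_{nn}=-1/w_n=m/(1+v_n)$. Hence \eqref{bounds}, \eqref{fail} and Lemma \ref{small} give $\E[|G_{nn}-m|;\cG_n]\ls\ell_n^{-1/2}$. The event $\cG_n$ is invariant under permutations of the columns, so
\[
\eta\,\E[|\tr G-nm|;\cG_n]\ls n\eta\,\ell_n^{-1/2}=R_n^{1/2}.
\]
Lemma \ref{logdet} completes this case. If $E\in[E_-,E_+]\setminus J_n$, then $|\cC(E)|\le n\ls\kappa(E)^{-\beta}$.

Next let $E_+<E\le3$, and write $\kappa=\kappa(E)$. For $K\kappa^{-\beta}\le t\le cn$, choose $\eta\le1/2$ with $n\eta\rho=t$. Both $z=E+\ii\eta$ and $\tilde z=E+2\ii\eta$ are admissible. The function $2\arg(z-x)-\arg(\tilde z-x)$ is nonnegative. It is at least $\pi/2$ for $x\ge E$, and it is $O(1/(1+u^2))$ for $x\le E$. Therefore
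\[
0\le\tfrac\pi2\cC(E)\le2\Phi(z)-\Phi(\tilde z)+Ct .
\]
By \eqref{rho}, $\ell_n\gs n\sqrt\kappa$ at both points. So $\E M^2\ls\sum_k1/\ell_k\ls\log(2/\kappa)$ at both points. Proposition \ref{law} and Lemma \ref{logdet} now give
\[
\P(\cC(E)>C't,\ \cG_n)\ls\exp(-ct^\alpha)+t^{-2}\log(2/\kappa).
\]
For $t>cn$ the left side is zero if $C'\ge1/c$. Integrating in $t$ proves the claim. The case $-3\le E<E_-$ is the same, with the majorant reflected about $E$. Finally $|\cC(E)|\le|\cC(\pm3)|$ for $\pm E>3$.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}
Let $\varphi=\mathrm df$ and $M_\varphi=\int M_E\dd\varphi(E)$. Since $G_n(f)=\int\cC(E)\dd\varphi(E)$, Lemma \ref{count} gives
\begin{equation}\label{approx}
\E\bigl[|\pi G_n(f)-M_\varphi|;\cG_n\bigr]\ls\int\kappa(E)^{-\beta}\dd|\varphi|(E).
\end{equation}
The variable $M_\varphi$ is a sum of martingale differences. By \eqref{quad},
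\[
\E M_\varphi^2\ls\sum_k\E\Bigl\|\int_{J_n}1_{\cA_k(z_E)}\,m(z_E)T_k(z_E)\dd\varphi(E)\Bigr\|_F^2 .
\]
Expand the square and apply Lemma \ref{two} and \eqref{fail}. With $a=a(z_E,\bar z_{E'})$, the right side equals
\[
\sum_k\P(\cG_{k-1})\iint_{J_n^2}\frac a{n-ka}\dd\varphi(E)\dd\varphi(E')+O(\|\varphi\|^2).
\]
The kernel $a$ is positive semidefinite by its definition. So is $a/(n-ka)$, which is a power series in $a$ with nonnegative coefficients. We may thus replace $\P(\cG_{k-1})$ by $1$, and \eqref{sum} yields
\begin{equation}\label{M2}
\E M_\varphi^2\le-C\iint_{J_n^2}\log|1-a|\dd\varphi(E)\dd\varphi(E')+O(\|\varphi\|^2).
\end{equation}

By \eqref{diff}, $|E-E'|\ls|1-a|\le2$. If we choose $\beta<1-1/q$, part (i) follows from \eqref{approx}, \eqref{M2} and H\"older's inequality.

For (ii) take $\beta=1/2$. On $J$ we have $\kappa\asymp\rho\asymp1$ and $\Im z_E\asymp1/n$. So \eqref{diff} gives
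\begin{equation}\label{kernel}
\log|1-a|=\tfrac12\log\bigl((E-E')^2+n^{-2}\bigr)+O(1),
\end{equation}
and (ii) follows from \eqref{Vn}.\qed

\subsection{Proof of Proposition \ref{p2}}
By \eqref{approx} it suffices to prove the CLT for $M_\varphi/(\pi\sqrt{V_n(f)})$. For $z=z_E$ and $z'=z_{E'}$ with $E,E'\in J$, each of $y_k,\ell_k,R_k$ is comparable to $n-k+1$. By \eqref{quad} and \eqref{bounds}, on $\cA$,
\begin{equation}\label{ccov}
\E_{k-1}\bigl[\Im\xi_k(z)\Im\xi_k(z')\bigr]=\Re\bigl[m\bar m'\tr T\bar T'-mm'\tr TT'\bigr]+O(1/n+\delta_k).
\end{equation}
We first show that the second trace is negligible:
\begin{equation}\label{same}
\sum_k\E[|\tr TT'|;\cA]\ls1 .
\end{equation}
The arguments of $m$ and $m'$ stay away from $0$ and $\pi$. So $|1-a(z,z')|\gs1$, and consequently $|\theta_k(z,z')|\ls1/n$ and $|m-m'|\ls|z-z'|$. Put $L=n|z-z'|$. For $\ell_k\le L$, Lemma \ref{two} bounds the $k$th term of \eqref{same} by $C(n^{-1}+\ell_k^{-3/2}+\ell_k^{-3/4}/L)$. For $\ell_k>L$ we use
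\[
2|\tr TT'|\le|\tr T^2|+|\tr T'^2|+\|T-T'\|_F^2 .
\]
The first two terms are $O(n^{-1}+\ell_k^{-3/2})$ by \eqref{bounds}. Also $|\theta_k(z,\bar z)-\theta_k(z,\bar z')|\ls L/\ell_k^2$, and likewise with $z$ and $z'$ exchanged. Lemma \ref{two} then gives $\E[\|T-T'\|_F^2;\cA]\ls L/\ell_k^2+\ell_k^{-3/2}$. Summing over $k$ proves \eqref{same}.

Treat the first trace in \eqref{ccov} by Lemma \ref{two}, \eqref{fail}, \eqref{sum}, \eqref{kernel} and \eqref{Vn}. The predictable quadratic variation of $M_\varphi$ then satisfies
\[
\E\bigl[|\langle M_\varphi\rangle-\pi^2V_n(f)|;\cG_n\bigr]\ls\|\varphi\|^2 .
\]
By \eqref{split} and Minkowski's inequality, each increment of $M_\varphi$ is a sum of two parts. The second moments of the first parts have bounded sum, and so do the fourth moments of the second parts. Since $V_n(f)\to\infty$, the Lindeberg condition holds after normalization. The martingale CLT finishes the proof.\qed

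\section{Calculation of the mean and covariance}\label{calc}

We prove Proposition \ref{p3}. A fixed $z\in\cD$ is inner for large $n$, with $y_k\asymp\ell_k\asymp R_k\asymp n$. By \eqref{fail}, all the $\cA_k$ hold on $\cG_n$ outside an event of probability $o(1)$.

On $\cA_k$ we have $\|T_k\|_F^2\ls1/n$. Write $X_{jk}^2-1$ as a bounded centered variable plus a centered variable of $L^2$ norm at most $h$. Splitting $\xi^d$ accordingly and using \eqref{split} gives $ne_k\ls C_hn^{-1/2}+h^2$. Hence $\sum_k1_{\cA_k}e_k\to0$ uniformly. This implies the Lindeberg condition for $M(z)$, and it makes the last two terms of \eqref{sk} negligible.

Since $\|N_0-B\|_F\ls\varepsilon n^{-1/2}$, \eqref{bounds} and (c) show that
\[
n\sum_jT_k(z)_{jj}T_k(z')_{jj}\to\tau
\]
uniformly on $\cA$. Write $m_0=m_0(z)$ and $m_0'=m_0(z')$. By \eqref{sk} and \eqref{sum}, in probability on $\cG_n$,
\begin{equation}\label{limmean}
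\Phi(z)-M(z)\to\tfrac12\Im\bigl[\log(1-m_0^2)-(\nu_4-3)\tau m_0^2\bigr].
\end{equation}
Let $z'\in\cD\cup\overline{\cD}$ be fixed. Use Lemma \ref{two} if $z'\ne z$, and \eqref{bounds} if $z'=z$. Then \eqref{quad} and \eqref{sum} give, in the same sense,
\begin{equation}\label{limcov}
\sum_k1_{\cA}\,\E_{k-1}\bigl[\xi_k(z)\xi_k(z')\bigr]\to-2\log(1-m_0m_0')+(\nu_4-3)\tau m_0m_0'.
\end{equation}
By the martingale CLT, the variables $\Phi(z)$ are jointly asymptotically Gaussian, with parameters determined by \eqref{limmean} and \eqref{limcov}.

It remains to identify these parameters. Let $f_z(x)=\log(z-x)$. From $z=-m_0-1/m_0$ we get
\[
z-2\cos\vartheta=-m_0^{-1}(1+m_0e^{\ii\vartheta})(1+m_0e^{-\ii\vartheta}).
\]
Thus $\Psi_0(f_z)=\log(-1/m_0)$ and $\Psi_k(f_z)=-(-m_0)^k/k$ for $k\ge1$. For $f_z$, the right side of \eqref{mean} is therefore $\frac12\log(1-m_0^2)-\frac12(\nu_4-3)\tau m_0^2$. For $f_z$ and $f_{z'}$, the right side of \eqref{cov} is the limit in \eqref{limcov}. Since $\arg(z-x)=(f_z(x)-f_{\bar z}(x))/(2\ii)$, Proposition \ref{p3} follows by linearity. This completes the proof of Theorem \ref{main}.\qed

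\end{document}
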